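\documentclass[12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\nN}{n^{(N)}}
\newcommand{\pN}{p^{(N)}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\oP}{o_{\P}(1)}
\newcommand{\toP}{\stackrel{\P}{\longrightarrow}}
\newcommand{\GW}{\mathrm{GW}}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Self-organized criticality in Smoluchowski's discrete model: a short proof by counting trees}
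\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the Erd\H{o}s-R\'enyi process on $N$ particles in which a cluster stops growing once its size reaches a threshold $\alpha(N)$. Merle and Normand proved that the proportion of particles in small clusters tends to $\min(1,1/t)$, and that after time $1$ a typical small cluster is a critical Poisson Galton-Watson tree. They assume that $\alpha(N)$ exceeds $N^{2/3}$ by a logarithmic factor. We give a short and self-contained proof, valid whenever $1 \ll \alpha(N) \ll N$, as they conjectured. It rests on an exact identity which allows us to count trees as in an ordinary random graph. It requires no estimate on near-critical graphs, no compactness argument and no differential equation.
\end{abstract}

\noindent \textbf{Keywords}: Erd\H{o}s-R\'enyi random graph, frozen percolation, gelation, self-organized criticality

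\medskip

\noindent \textbf{MSC 2010}: Primary: 60K35; Secondary: 05C80

\section{Introduction}

\subsection{Motivation}

Smoluchowski's equation with the multiplicative kernel,
\begin{equation} \label{eq:smolu}
\frac{\mathrm{d}}{\mathrm{d}t} c_t(m) = \frac12 \sum_{k=1}^{m-1} k (m-k) c_t(k) c_t(m-k) - m c_t(m) \sum_{k \geq 1} k c_t(k), \qquad m \geq 1,
\end{equation}
governs the concentrations of clusters which merge at a rate given by the product of their sizes. Started from isolated particles, it conserves the mass $\sum_m m c_t(m)$ until time $1$ only. From then on the mass equals $1/t$ \cite{Kokholm}, the remainder being lost to an inert \emph{gel}.

A random graph with the same behavior is obtained by adding edges at random and freezing each cluster that grows too large. This model goes back to Aldous \cite{AldousTV,AldousFP}, who predicted that the unfrozen part becomes critical at time $1$ and then stays critical. Merle and Normand \cite{MN} confirmed this for high thresholds, by following the frozen clusters one at a time as they emerge from a slightly supercritical graph.

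Our purpose is to show that one need not look at these clusters at all. A particle receives links at a rate equal to the unfrozen mass, so all that a cluster of bounded size feels of the rest of the system is the time integral of that mass. This can be turned into an exact formula, which gives the number of trees of each size in terms of that integral. The limit is then forced by two classical properties of the series $\sum_m m^{m-1} z^m / m!$: its radius of convergence is $1/e$, and its value there is at most $1$.

\subsection{Definition of the model}

The particles are the elements of $[N] = \{1,\dots,N\}$. We fix thresholds $\alpha(N) > 1$ such that
\begin{equation} \label{eq:alpha0}
\alpha(N) \to \infty, \qquad \alpha(N)/N \to 0.
\end{equation}
The links $ij$, $i \neq j$, carry independent exponential clocks $e_{ij}$ of rate $1/N$, which we may assume to be all distinct. A \emph{cluster} is a connected component of the graph of created links, which is initially empty. A cluster is \emph{large} if it has at least $\alpha(N)$ particles, and \emph{small} otherwise. The link $ij$ is \emph{activated} at time $e_{ij}$. It is \emph{created} at that time if $i$ and $j$ both lie in small clusters just before, and is discarded otherwise. Particles in small clusters are said to be \emph{in solution}.

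We use the following notation, often leaving the dependence on $N$ implicit.
\begin{itemize}
\item $Z_j \in (0,\infty]$ is the time when the cluster of $j$ becomes large.
\item $S(t) = \{j : Z_j > t\}$ is the set of particles in solution, and $\nN_t = |S(t)|/N$ is its mass.
\item For $K \subset [N]$, we write $\Kb = [N] \setminus K$, and $G_K(t)$ is the graph on $K$ of the links activated by time $t$. It is an Erd\H{o}s-R\'enyi graph $ER(|K|,\pN_t)$, with $\pN_t = 1 - e^{-t/N}$.
\item $C(t)$ is the \emph{configuration in solution}, that is, the union of the small clusters. Since $S(t)$ decreases with $t$, every activated link with both ends in $S(t)$ has been created, so $C(t) = G_{S(t)}(t)$.
\item $\GW(\cP(\lambda))$ is a Galton-Watson tree with Poisson offspring of mean $\lambda$. Rooted graphs are compared up to root-preserving isomorphism.
\item Limits are taken as $N \to \infty$. We write $\oP$ for a variable tending to $0$ in probability, and w.h.p.\ for ``with probability tending to $1$''.
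\end{itemize}
The central quantity of the paper is the integrated mass
\begin{equation} \label{eq:A}
A_t := \int_0^t \nN_s \ds = \frac1N \sum_{j \in [N]} (Z_j \wedge t) \in [0,t].
\end{equation}

\subsection{Results}

Let $n_t = 1$ for $t \leq 1$ and $n_t = 1/t$ for $t \geq 1$.

\begin{theorem} \label{th:conv}
Let $t \geq 0$. Given $\nN_t$, the graph $C(t)$ is distributed, up to relabelling, as $ER(N \nN_t, \pN_t)$ conditioned to have no large component. Furthermore, under \eqref{eq:alpha0},
\[
\sup_{t \geq 0} \left| \nN_t - n_t \right| \toP 0.
\]
In particular, $(\nN)$ converges to $n$ in the Skorokhod space $\D(\R^+,\R)$.
\end{theorem}

\begin{theorem} \label{th:typical}
Assume \eqref{eq:alpha0} and fix $t \geq 0$. Let $\cC_{\mathrm{typ}}(t)$ be the cluster of a uniform element of $S(t)$, rooted at that element. For every finite rooted tree $\cT$,
\[
\P \left( \cC_{\mathrm{typ}}(t) = \cT \right) \longrightarrow \P \left( \GW(\cP(t n_t)) = \cT \right).
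\]
The limiting tree is thus critical for all $t \geq 1$.
\end{theorem}

These are Theorems 1.2 and 1.3 of \cite{MN}. The two limits are proved there when $N^{2/3} \log^{\gamma} N \ll \alpha(N) \ll N$ for some $\gamma > 1/3$, and their validity under \eqref{eq:alpha0} is conjectured in Section 7.4 of that paper. The only outside results that we use are the formulas of Cayley and Stirling and elementary properties of exponential and Poisson variables.

\subsection{Organization of the paper}

The proof has three steps.
\begin{itemize}
\item In Section \ref{sec:struct}, we cut a set of particles off from the rest of the system. This gives the first part of Theorem \ref{th:conv}, and the exact identity (Proposition \ref{prop:identity}).
\item In Section \ref{sec:clusters}, we count the clusters of a given shape (Proposition \ref{prop:count}), and check that clusters of bounded size carry nearly all the mass in solution (Lemma \ref{lem:tail}).
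\item In Section \ref{sec:conv}, we bound $\nN$ from below and from above, which completes the proof of Theorem \ref{th:conv}.
\end{itemize}
Theorem \ref{th:typical} is deduced in Section \ref{sec:conclusion}, which ends with a few comments.

\subsection{Related works}

\subsubsection{The proof of Merle and Normand}

The argument of \cite{MN} combines deviation bounds for the exploration process of a near-critical graph, a description of the configuration at the gelation times, a coupling with unconditioned graphs, and a tightness argument. None of these is needed here. Our proof of the conditional law is essentially that of \cite[Lemma 4.1]{MN}. What we add is that the same decoupling, applied to a set of bounded size, yields an identity from which both limits follow.

\subsubsection{Hydrodynamic limits}

The shortest earlier approach to the mass that we know of goes through \eqref{eq:smolu}. One proves tightness of the concentrations, identifies their limit points by a martingale argument, and invokes a uniqueness theorem \cite{Kokholm,NZ,Rath}. Fournier and Lauren\c{c}ot \cite{FL} established the convergence along subsequences for models with a threshold. For R\'ath's model \cite{Rath}, where clusters freeze at a rate proportional to their size, the convergence of the mass is obtained along these lines in \cite{Rath} and, with a shorter proof, in Yeo's thesis \cite[Chapter 4]{YeoThesis}. See also \cite{Yeo}, and \cite{RSY} for fluctuations.

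This approach could be adapted to give the limit of $\nN$ under \eqref{eq:alpha0}, but it only sees the sizes of the clusters. We keep one estimate from it, Lemma \ref{lem:tail}, which comes from \cite[Section 4]{FL} (see also \cite[Section 2.2]{MN}) and is reproved below. The other steps are replaced by a two-moment computation, which gives the shapes as well.

\subsubsection{Tree counts and explicit solutions}

Counting tree components by their first two moments is the method of Erd\H{o}s and R\'enyi \cite{ER}. Product formulas for finite clusters are used for frozen percolation on the binary tree by Aldous \cite{AldousFP} and, with a size threshold, by van den Berg, Kiss and Nolin \cite{BKN}. For equation \eqref{eq:smolu}, the exponential of the integrated mass is a classical integrating factor (see e.g.\ \cite{NZ}), and Kokholm \cite{Kokholm} gave a short uniqueness proof for monodisperse data. Section \ref{sec:conv} is a finite-$N$ counterpart of such arguments, and we claim no novelty for its deterministic content. Lemma \ref{lem:lower} is also close in spirit to the extremum property of the critical solution in \cite{Rath}.

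\section{Combinatorial structure} \label{sec:struct}

In this section $N$ and $t$ are fixed, as well as a set $K \subset [N]$ and a graph $H$ on $K$ with no large component. Let $F_H$ be the event that every component of $H$ is a component of $C(t)$, with the same vertices and edges.

We may run the model on $\Kb$ alone, with the same clocks and threshold. Let $Z_j^K$, $j \in \Kb$, be the time when the cluster of $j$ becomes large in this smaller model. These times depend only on the clocks inside $\Kb$. Define
\[
B_K = \left\{ e_{ij} > Z_j^K \wedge t \ \text{ for all } i \in K, \ j \in \Kb \right\}.
\]

\begin{lemma} \label{lem:cut}
We have $F_H = \{G_K(t) = H\} \cap B_K$. On this event, the full model and the model on $\Kb$ agree on $\Kb$ throughout $[0,t]$.
\end{lemma}

\begin{proof}
Both events are contained in $\{G_K(t) = H\}$, so assume that $G_K(t) = H$. Let $\theta$ be the first time a link between $K$ and $\Kb$ is created. Before $\theta$, the two sides evolve separately. Hence, at times $s \leq t$ with $s < \theta$, the particles of $\Kb$ follow their own model, while the clusters in $K$ are subgraphs of $H$. These are small, so all links activated inside $K$ are created. It follows that $F_H$ holds exactly when $\theta > t$, and that the two models then agree.

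It also follows that, for $i \in K$ and $j \in \Kb$ with $e_{ij} \leq \theta \wedge t$, the link $ij$ is created if and only if $e_{ij} \leq Z_j^K$. If $\theta \leq t$, the link created at time $\theta$ therefore violates $B_K$. If $\theta > t$, no such link is created, so $B_K$ holds.
\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{th:conv}]
By Lemma \ref{lem:cut},
\[
\{C(t) = H\} = \{G_K(t) = H\} \cap B_K \cap \left\{ Z_j^K \leq t \text{ for all } j \in \Kb \right\}.
\]
The last two events do not involve $H$, and are independent of the clocks inside $K$. So $\P(C(t) = H)$ is proportional to $\P(G_K(t) = H)$, as $H$ ranges over the graphs on $K$ with no large component. This is the announced law given $S(t) = K$. Up to relabelling, it depends on $K$ only through $|K|$.
\end{proof}

The probability of $B_K$ is not explicit. However, it is exactly compensated by an exponential of the integrated mass.

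\begin{prop} \label{prop:identity}
With $k = |K|$,
\begin{equation} \label{eq:identity}
\E \left( \un_{F_H} \, e^{k A_t} \right) = e^{k^2 t / N} \, \P \left( G_K(t) = H \right).
\end{equation}
\end{prop}

\begin{proof}
Let $A' = \frac1N \sum_{j \in \Kb} (Z_j^K \wedge t)$. By \eqref{eq:A} and Lemma \ref{lem:cut}, we have $A_t = A' + kt/N$ on $F_H$, and
\[
\un_{F_H} \, e^{k A_t} = e^{k^2 t/N} \, \un_{\{G_K(t) = H\}} \, e^{k A'} \, \un_{B_K}.
\]
Condition on the clocks inside $K$ and inside $\Kb$. This determines all the factors on the right except the last one, and $B_K$ has conditional probability
\[
\prod_{i \in K} \prod_{j \in \Kb} e^{-(Z_j^K \wedge t)/N} = e^{-k A'}. \qedhere
\]
\end{proof}

\section{Clusters in solution} \label{sec:clusters}

From now on we assume \eqref{eq:alpha0}.

\subsection{Clusters of a given shape}

Let $\cH$ be a finite connected rooted graph, and $\Aut(\cH)$ its group of root-preserving automorphisms. Set $w(\cH) = 1/|\Aut(\cH)|$ if $\cH$ is a tree, and $w(\cH) = 0$ otherwise. Let $N x_t(\cH)$ be the number of $i \in S(t)$ whose cluster, rooted at $i$, is isomorphic to $\cH$.

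\begin{prop} \label{prop:count}
If $\cH$ has $m$ vertices and $t > 0$, then
\[
W := x_t(\cH) \, e^{m A_t} \toP w(\cH) \, t^{m-1}.
\]
\end{prop}

\begin{proof}
Take $N$ large enough that $\alpha(N) > m$, and write $(N)_m = N(N-1) \cdots (N-m+1)$. The complete graph on $[N]$ contains $(N)_m / |\Aut(\cH)|$ rooted copies $(H,i)$ of $\cH$, and
\[
W = \frac1N \sum_{(H,i)} \un_{F_H} \, e^{m A_t}.
\]
For a graph with a fixed number of vertices and $\ell$ edges, the right-hand side of \eqref{eq:identity} is equivalent to $(t/N)^{\ell}$. Thus, if $\cH$ has $\ell$ edges,
\[
\E(W) \sim \frac{t^{\ell} N^{m-1-\ell}}{|\Aut(\cH)|}.
\]
If $\cH$ is not a tree, then $\ell \geq m$, so $\E(W) \to 0$ and we are done. If it is a tree, then $\ell = m-1$ and $\E(W) \to w(\cH) t^{m-1}$.

In the latter case, expand $W^2$ as a sum over pairs of rooted copies. There are $(N)_{2m} w(\cH)^2$ vertex-disjoint pairs. For these, $F_H \cap F_{H'} = F_{H \cup H'}$, and \eqref{eq:identity} applies to $H \cup H'$, with $k = 2m$. Their contribution to $\E(W^2)$ is therefore equivalent to
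\[
N^{-2} \, (N)_{2m} \, w(\cH)^2 \, (t/N)^{2m-2} \longrightarrow \left( w(\cH) t^{m-1} \right)^2.
\]
Two clusters which share a vertex coincide, so at most $mN$ of the other terms are nonzero. Since $A_t \leq t$, they contribute at most $m e^{2mt}/N$. Hence the variance of $W$ tends to $0$.
\end{proof}

We record the classical facts that we need about the weights $w$. First, for a rooted tree $\cT$ with $m$ vertices,
\begin{equation} \label{eq:GW}
\P \left( \GW(\cP(\lambda)) = \cT \right) = w(\cT) \, \lambda^{m-1} e^{-\lambda m}.
\end{equation}
This follows by induction on $m$. Indeed, suppose that the root of $\cT$ carries $r_s$ copies of $\cT_s$, for distinct rooted trees $\cT_s$, and let $q_s = \P(\GW(\cP(\lambda)) = \cT_s)$. By Poisson thinning, the left-hand side is $e^{-\lambda} \prod_s (\lambda q_s)^{r_s} / r_s!$, whereas $w(\cT) = \prod_s w(\cT_s)^{r_s} / r_s!$.

Next, by Cayley's formula there are $m^{m-1}$ rooted trees on $[m]$. The weights of the shapes with $m$ vertices thus add up to $w_m := m^{m-1}/m!$. Stirling's formula, and \eqref{eq:GW} with $\lambda = 1$, give respectively
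\begin{equation} \label{eq:wm}
\lim_{m \to \infty} w_m^{1/m} = e, \qquad \sum_{m \geq 1} w_m e^{-m} \leq 1.
\end{equation}

Finally, let $N x_t(m)$ be the number of particles in solution whose cluster has size $m$. Summing Proposition \ref{prop:count} over the finitely many shapes with $m$ vertices, we obtain, for $t > 0$,
\begin{equation} \label{eq:size}
x_t(m) \, e^{m A_t} \toP w_m t^{m-1}.
\end{equation}

\subsection{Clusters of intermediate size}

For an integer $b \geq 1$, let $y_t(b) = \sum_{m \geq b} x_t(m)$ be the mass of the small clusters of size at least $b$. These clusters merge quickly, and they can only do so a limited number of times. This leads to the estimate of Fournier and Lauren\c{c}ot.

\begin{lemma} \label{lem:tail}
For all $T > 0$,
\[
\E \int_0^T y_t(b)^2 \dt \leq \frac{2}{b} + T \, \frac{\alpha(N)}{N}.
\]
\end{lemma}

\begin{proof}
Consider the sum of $|\cC| \wedge b$ over all clusters $\cC$, small or large. It starts at $N$, is nonnegative and never increases. It drops by $b$ whenever two clusters of size at least $b$ merge. So there are at most $N/b$ such mergers.

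At time $t$, write $y = y_t(b)$. Each of the $Ny$ particles counted by $y$ shares its cluster with fewer than $\alpha(N)$ others. Hence at least $\frac12 Ny (Ny - \alpha(N))$ links join two distinct small clusters of size at least $b$. None of them has been activated yet, and each rings at rate $1/N$. As $y \leq 1$, the mergers above occur at rate at least $\frac{N}{2} (y^2 - \alpha(N)/N)$. The expected integral of their rate over $[0,T]$ is their expected number, which is at most $N/b$.
\end{proof}

\section{Convergence} \label{sec:conv}

We now prove the second part of Theorem \ref{th:conv}. Each of the two facts in \eqref{eq:wm} provides one inequality.

\begin{lemma} \label{lem:lower}
For all $t > 0$ and $\eps > 0$, we have $A_t \geq 1 + \log t - \eps$ w.h.p.
\end{lemma}

\begin{proof}
By \eqref{eq:wm}, $(w_m t^{m-1})^{1/m} \to et$, so we can fix $m$ such that $w_m t^{m-1} > e^{m(1 + \log t - \eps)}$. Since $x_t(m) \leq 1$, \eqref{eq:size} shows that w.h.p.
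\[
e^{m A_t} \geq x_t(m) \, e^{m A_t} > e^{m(1 + \log t - \eps)}. \qedhere
\]
\end{proof}

\begin{lemma} \label{lem:upper}
For all $T > 0$, we have $\E \int_0^T (\nN_t - n_t)^+ \dt \to 0$.
\end{lemma}

\begin{proof}
Fix $b \geq 1$ and $t > 0$. Lemma \ref{lem:lower} says that $t e^{-A_t} \leq e^{-1} + \oP$. By \eqref{eq:size}, the bound $e^{-m A_t} \leq 1$, and then \eqref{eq:wm},
\[
\nN_t - y_t(b) = \sum_{m < b} x_t(m) = \frac1t \sum_{m < b} w_m \left( t e^{-A_t} \right)^m + \oP \leq \frac1t + \oP.
\]
The left-hand side is also at most $1$. So $r_t := (\nN_t - y_t(b) - n_t)^+$, which lies in $[0,1]$, tends to $0$ in probability for each $t > 0$. By dominated convergence, $\E \int_0^T r_t \dt \to 0$. Now $(\nN_t - n_t)^+ \leq r_t + y_t(b)$, so Lemma \ref{lem:tail} and the Cauchy-Schwarz inequality give
\[
\limsup_{N \to \infty} \E \int_0^T (\nN_t - n_t)^+ \dt \leq \sqrt{2T/b}.
\]
It remains to let $b \to \infty$.
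\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th:conv}]
For $T \geq 1$, we have $\int_0^T n_t \dt = 1 + \log T$. Since $|u| = 2u^+ - u$, the two lemmas imply that
\begin{equation} \label{eq:L1}
\int_0^T \left| \nN_t - n_t \right| \dt = 2 \int_0^T (\nN_t - n_t)^+ \dt + (1 + \log T - A_T) \leq \oP.
\end{equation}

Uniform convergence follows because $\nN$ is nonincreasing and $n$ is $1$-Lipschitz. Fix $\eps \in (0,1)$, let $T = 1 + 1/\eps$, and suppose that $|\nN_t - n_t| > 2\eps$ for some $t \leq 1/\eps$. If $\nN_t < n_t$, then $n - \nN > \eps$ on $[t,t+\eps]$. If $\nN_t > n_t$, then $t > 1$ and $\nN - n > \eps$ on $[t-\eps,t]$. Either way, the left-hand side of \eqref{eq:L1} is at least $\eps^2$. Hence, w.h.p., $|\nN - n| \leq 2\eps$ on $[0,1/\eps]$. On this event, both functions stay in $[0,3\eps]$ after time $1/\eps$, by monotonicity.
\end{proof}

\section{Conclusion} \label{sec:conclusion}

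\subsection{Microscopic description: proof of Theorem \ref{th:typical}}

The case $t = 0$ is trivial, so let $t > 0$, and let $\cT$ have $m$ vertices. By Theorem \ref{th:conv}, $S(t)$ is nonempty w.h.p., and
\[
A_t \toP \int_0^t n_s \ds = t n_t - \log n_t,
\]
the equality being checked separately for $t \leq 1$ and $t \geq 1$. Given the clocks, and when $S(t)$ is nonempty, the probability that $\cC_{\mathrm{typ}}(t) = \cT$ is $x_t(\cT)/\nN_t$. By Proposition \ref{prop:count} and \eqref{eq:GW},
\begin{equation} \label{eq:quenched}
\frac{x_t(\cT)}{\nN_t} \toP \frac{w(\cT) \, t^{m-1} \left( n_t e^{-t n_t} \right)^m}{n_t} = w(\cT) \, (t n_t)^{m-1} e^{-m t n_t} = \P \left( \GW(\cP(t n_t)) = \cT \right).
\end{equation}
These ratios lie in $[0,1]$, so their expectations converge as well. \qed

\subsection{Recovering the macroscopic results}

Note that \eqref{eq:quenched} is stronger than Theorem \ref{th:typical}, since it is a law of large numbers for the empirical distribution of the shapes. Likewise, \eqref{eq:size} shows that the concentration $x_t(m)/m$ of clusters of size $m$ converges in probability to
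\[
\frac{m^{m-2}}{m!} \, t^{m-1} e^{-mt} \quad \text{if } t \leq 1, \qquad \frac1t \, \frac{m^{m-2}}{m!} \, e^{-m} \quad \text{if } t \geq 1.
\]
This is the known monodisperse solution of \eqref{eq:smolu}, obtained here without using the equation. By exchangeability, we also have $\P(Z_1 > t) = \E(\nN_t) \to n_t$. The time when a given particle joins the gel is thus asymptotically Pareto distributed, as Aldous predicted \cite{AldousTV}.

\subsection{Assumption on the threshold}

Each half of \eqref{eq:alpha0} is used once. The condition $\alpha(N) \to \infty$ ensures, in Proposition \ref{prop:count}, that a graph of fixed size is small. The condition $\alpha(N)/N \to 0$ removes the last term of Lemma \ref{lem:tail}. The scale $N^{2/3}$ plays no role, because we never need to know how likely a near-critical graph is to have no large component.

For the same reason, our method does not give the finer information which \cite{MN} obtains along the way for high thresholds, namely the spacing of the gelation times, the sizes of the frozen clusters, and the coupling with unconditioned graphs.

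\end{document}
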